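# The linear-oracle complexity of convex optimization with a sparse solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize a smooth convex function with quadratic growth and condition number $\kappa$ over an arbitrary compact convex set $K\subseteq[0,1]^n$, given by a linear minimization oracle. If the minimizer is unique and has $s$ nonzero entries, then for small $\epsilon$

$$\Theta\big(s\kappa+s\log(1/\epsilon)\big)$$

oracle calls are necessary and sufficient. The bound involves neither the dimension nor any geometric constant of $K$, and it needs neither strict complementarity nor polyhedrality. Without uniqueness, $O(s\kappa\log(1/\epsilon))$ calls suffice. As a consequence, every 0/1 polytope admits a linear rate that depends on the polytope only through the dimension and diameter of the optimal face. We also give a polynomial-time method whose oracle count is optimal up to logarithmic factors and which uses $O(\sqrt\kappa\log(1/\epsilon))$ gradients.

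## 1. Introduction

### Setting

Let $K\subseteq[0,1]^n$ be compact and convex. It is accessed only through an oracle $\mathrm{LMO}(c)\in\arg\min_{v\in K}\langle c,v\rangle$. Let $f:\mathbb R^n\to\mathbb R$ be convex and $\beta$-smooth, with minimum $f_{\min}$ over $K$ and set of minimizers $X^*$. We assume quadratic growth:

$$f(x)-f_{\min}\ge \tfrac\alpha2\operatorname{dist}(x,X^*)^2\qquad(x\in K).$$

Here $0<\alpha\le\beta$, and $\kappa=\beta/\alpha$. Algorithms are given $\alpha$, $\beta$, a point $x_0\in K$ and a number $\Delta\ge\max\{f(x_0)-f_{\min},\beta\}$. For $0<\epsilon\le\Delta/2$, an *$\epsilon$-solution* is a point $x\in K$ with $f(x)-f_{\min}\le\epsilon$. Norms are Euclidean, and constants in $O(\cdot)$ are absolute.

### Previous results

A long line of work on Frank–Wolfe methods seeks a linear rate governed by the sparsity of the solution rather than by the whole feasible set. Let $D$ be the diameter of $K$. For a polytope, let $d^*$ and $D_*$ be the dimension and diameter of the optimal face. In the table, $\mu$ stands for a geometric constant of the polytope, $\gamma$ is the least positive coordinate of a vertex, and $\log$ means $\log(1/\epsilon)$. The bounds are simplified.

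| Source | Assumptions | Oracle calls |
|---|---|---|
| Frank–Wolfe; sliding [16] | none | $\beta D^2/\epsilon$ |
| Cutting planes [20] on the dual | none | $n\log$ |
| Garber–Hazan [9]; see also [14] | polytope | $\kappa\mu^2nD^2\log$ |
| Garber [5]; see also [6] | polytope, strict complementarity | $\kappa\mu^2d^*D^2\log$, after a burn-in |
| Garber–Wolf [11] | polytope, nearest extreme point oracle | $\kappa\mu^2nD_*^2\log$ |
| Garber–Wolf [11] | the same, and strict complementarity | $\kappa\mu^2d^*D_*^2\log$, after a burn-in |
| Garber [7], extending [1, 10] | $K=\{x\ge0:Ax=b\}$ | $\kappa(d^*+1)(D/\gamma)^2\log$ |

Each dimension-free linear rate here needs strict complementarity or a polytope in standard form. Geometric constants can also be very poor: the pyramidal width of a 0/1 polytope can be exponentially small [18].

Without sparsity, no dimension-free linear rate exists [15], even on strongly convex sets [17]. For $s$-sparse solutions, the argument of [15] gives a lower bound of $\Omega(s)$. Garber [8] proves a deterministic $\Omega(\kappa)$ bound for a different oracle, sparse projection.

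### New results

**Theorem 1 (upper bound).** Suppose there is a set $S^*$ of at most $s$ coordinates, $s\ge1$, such that every minimizer $p$ satisfies

$$\sum_{i\notin S^*}p_i\le\tau:=\sqrt{s\epsilon/\alpha}.$$

The deterministic Algorithm 1, which is told neither $s$ nor $\epsilon$, reaches an $\epsilon$-solution after

- (a) $O\big(s\kappa+s\log(s\Delta/\epsilon)\big)$ oracle calls if the minimizer is unique;
- (b) $O\big(s\kappa\log(s\Delta/\epsilon)\big)$ oracle calls in general.

If every minimizer has at most $s$ nonzero entries, the hypothesis holds for all $\epsilon$: take for $S^*$ the support of a relative interior point of $X^*$.

**Theorem 2 (matching lower bound).** There is an absolute constant $c>0$ with the following property. Let $s\ge3$, $\kappa\ge1$ and $\epsilon\le c\alpha/s^3$. There are a fixed quadratic $f$, a fixed point $x_0$, and a distribution over polytopes with oracles, in dimension $O(s\kappa)$, such that:

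- every instance fits the setting with $\Delta=\beta$ and has a unique minimizer, with at most $s$ nonzero entries;
- every randomized algorithm that outputs an $\epsilon$-solution with probability at least $2/3$ makes at least $c\big(s\kappa+s\log(s\Delta/\epsilon)\big)$ oracle calls in expectation.

The algorithm may know $f$ completely, and its queries and output are unrestricted.

**Theorem 3 (polynomial time, accelerated).** Suppose every minimizer has at most $s$ nonzero entries, with $1\le s\le n$ known. A randomized algorithm outputs $x\in K$ with $\mathbb Ef(x)-f_{\min}\le\epsilon$ using

- $O(\sqrt\kappa\log(\Delta/\epsilon))$ gradients,
- $O\big(s\kappa\log(\Delta/\epsilon)\log(n\kappa\Delta/\epsilon)\big)$ oracle calls, and
- $n\cdot\mathrm{poly}(s,\kappa,\log(n\Delta/\epsilon))$ arithmetic operations.

**Corollary 4 (all 0/1 polytopes).** Suppose only that every minimizer has at most $s$ *fractional* entries, that is, entries outside $\{0,1\}$. Then the bounds of Theorems 1 and 3 hold with $O(\kappa\log(2\Delta/\alpha))$ additional oracle calls and gradients. For every 0/1 polytope one can take $s\le\max\{1,d^*D_*^2\}$.

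On 0/1 polytopes, this removes both strict complementarity and $\mu$ from the main theorem of Garber and Wolf. It also removes the standard-form requirement from [7] and replaces $D$ there by $D_*$. For a unique minimizer, the product $s\kappa\log(1/\epsilon)$ becomes a sum. For standard-form polytopes that are not 0/1, our bounds and those of [7] are incomparable in general.

Theorem 1 counts oracle calls only. Like the fully corrective Frank–Wolfe method, Algorithm 1 solves auxiliary problems over the points already found. It also evaluates integrals against log-concave densities in dimension at most $9s$. We claim a running time only for Theorem 3.

### The idea

Cutting planes are insensitive to geometry but pay for every dimension. Frank–Wolfe is insensitive to dimension but pays for the length of the oracle's answers. We run a center-of-gravity method on the coordinates that currently look large, and Frank–Wolfe on the rest, with one shared query and one potential.

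On the orthant, the length of a vector is bounded by a linear function. The oracle can therefore be charged in advance for long answers, and a sparse solution pays little of this charge.

Penalized linear queries appear in [11] and [7]. We also borrow Grünbaum's centroid argument [12], annealing [13] and reweighted $\ell_1$ penalties [3]. Our potential is a functional analogue of the Wills functional [21].

## 2. Proof of Theorem 1

### 2.1 The potential

For a finite set $V\subseteq K$, let $x_V$ minimize $f$ over $\operatorname{conv}V$, and put $f_V=f(x_V)$. With $f^*$ the Fenchel conjugate, define

$$m(g)=\min_{v\in V}\langle g,v\rangle-f^*(g).$$

This function is upper semicontinuous and $1/\beta$-strongly concave, and it may take the value $-\infty$. Its maximum is $f_V$, attained at $g^\circ=\nabla f(x_V)$. By Fenchel's inequality,

$$m(g)\le f(z)+\langle g,v-z\rangle\qquad(v\in V,\ z\in\mathbb R^n).\tag{1}$$

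Fix weights $\omega\in\mathbb R_+^n$ with support $S$ of size $k$, and a temperature $\delta>0$. Put $\sigma=\sqrt{\beta\delta}$ and $\lambda_i=1/(1+\omega_i)$. For $u\in\mathbb R^S$ define

$$F(u,g)=m(g)-\frac1{2\beta}\sum_{i\in S}(\omega_ig_i-u_i)^2,\qquad M(u)=\max_gF(u,g),$$

and let $g(u)$ be the unique maximizer. Both $F$ and $M$ are concave. Taking $g=g^\circ$ for the lower bound, and using strong concavity of $m$ for the upper bound, gives

$$f_V-\sum_{i\in S}\frac{(u_i-\omega_ig_i^\circ)^2}{2\beta}\le M(u)\le f_V-\sum_{i\in S}\frac{(u_i-\omega_ig_i^\circ)^2}{2\beta(1+\omega_i^2)}.\tag{2}$$

Also $\|g(u)-g^\circ\|^2\le2\beta(f_V-M(u))$. Hence all integrals below converge. Define

$$Z=(2\pi\sigma^2)^{-k/2}\int e^{M(u)/\delta}\,du,\qquad \Phi=\log Z-\frac{f_V}\delta,\qquad \bar g=\mathbb E\,g(u),$$

where $u$ has density proportional to $e^{M(u)/\delta}$. By (2), $\Phi\ge0$. Enlarging $V$ cannot increase $Z$.

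When $\omega=0$ there is no integration. Then $\Phi=0$, and $\bar g=\nabla f(x_V)$ is the fully corrective Frank–Wolfe query.

### 2.2 The algorithm

**Algorithm 1.** Set $\delta_j=4^{-j}\Delta$, $\sigma_j=\sqrt{\beta\delta_j}$ and $\theta_j=400\sigma_j/\alpha$. Start with $V=\{x_0\}$ and $\rho_0=\mathbf 1$. In phase $j=1,2,\dots$:

1. Set $\rho_{j,i}=\max\{1,\ \rho_{j-1,i}/2,\ x_{j-1,i}/\theta_{j-1}\}$. Use the weights $\omega_i=\rho_{j,i}^2-1$ and the temperature $\delta_j$.
2. Add $\mathrm{LMO}(\bar g+6\sigma_j\lambda)$ to $V$. If this multiplied $Z$ by at most $4/5$, recompute $\bar g$ and repeat this step.
3. Set $x_j=x_V$.

### 2.3 One oracle call

We need two standard facts, the second a form of Grünbaum's inequality.

**Lemma 5.**

(i) If $u\in\mathbb R^k$ has density proportional to $e^{-\phi}$, with $\phi$ convex and $\min\phi=0$, then $\mathbb E\phi(u)\le k$.

(ii) If $X$ has a log-concave density and $\chi$ is convex and integrable, then $\Pr[\chi(X)\le\mathbb E\chi(X)]\ge1/e$.

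*Proof.* (i) Translate so that $\phi(0)=0$. For $0<t<1$ we have $\phi(tu)\le t\phi(u)$, so $\int e^{-t\phi}\le t^{-k}\int e^{-\phi}$. This says $\mathbb Ee^{(1-t)\phi}\le t^{-k}$. Apply Jensen's inequality and let $t\to1$.

(ii) The function $G(t)=\Pr[\chi\le t]$ is log-concave, because marginals of log-concave functions are log-concave (Prékopa's theorem). Since $\Pr[G(\chi)\le q]\le q$, we have $\mathbb E\log G(\chi)\ge-1$. Jensen's inequality gives $\log G(\mathbb E\chi)\ge-1$. ∎

**Lemma 6 (shrink or certify).** Let $v=\mathrm{LMO}(\bar g+6\sigma\lambda)$, and let $Z'$ be the value of $Z$ after adding $v$ to $V$. If $Z'>\frac45Z$, then

$$f_V\le f(z)+(k+1)\delta+12\sigma\langle\lambda,z\rangle\qquad\text{for all }z\in K.$$

*Proof.* Suppose the inequality fails for some $z$. Put

$$A(g)=f(z)+\langle g,v-z\rangle,\qquad \nu=\Big(\sum_{i=1}^n\frac{(v_i-z_i)^2}{1+\omega_i^2}\Big)^{1/2}.$$

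Since $v,z\ge0$, we have $\nu\le\sqrt2\,\langle\lambda,v+z\rangle$. By the choice of $v$, we have $\langle\bar g,v-z\rangle\le6\sigma\langle\lambda,z-v\rangle$. As $4\sqrt2<6$,

$$A(\bar g)+4\sigma\nu\le f(z)+12\sigma\langle\lambda,z\rangle<f_V-(k+1)\delta.\tag{3}$$

Draw $u$ as above. Let $E$ be an independent exponential variable of mean 1, and put $y=M(u)-\delta E$. The pair $(u,y)$ has a log-concave density, proportional to $e^{y/\delta}$ on $\{y\le M(u)\}$. By (2), $\max M=f_V$, so Lemma 5(i) gives $\mathbb Ey\ge f_V-(k+1)\delta$.

Let $C(u,y)=\{g:F(u,g)\ge y\}$. By strong concavity, every $g\in C(u,y)$ satisfies

$$\sum_i(1+\omega_i^2)(g_i-g_i(u))^2\le2\beta(M(u)-y)=2\sigma^2E.$$

By Cauchy–Schwarz, $A$ therefore varies by at most $2\sigma\nu\sqrt{2E}$ on $C(u,y)$.

Define $\chi(u,y)=\min_{g\in C(u,y)}A(g)-y$. This function is integrable by the last bound, and convex because $F$ is jointly concave. Since $g(u)\in C(u,y)$, inequality (3) gives

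$$\mathbb E\chi\le A(\bar g)-\mathbb Ey<-4\sigma\nu.$$

By Lemma 5(ii), with probability at least $e^{-1}-e^{-2}>1/5$ we have both $\chi<-4\sigma\nu$ and $E\le2$. On this event, $A<y$ throughout $C(u,y)$.

Let $F'$ and $M'$ be the functions obtained after adding $v$. By (1), $F'\le\min\{F,A\}$, so $M'(u)<y$ on that event. Hence

$$Z'/Z=\mathbb Ee^{(M'(u)-M(u))/\delta}=\Pr[y\le M'(u)]<4/5,$$

a contradiction. ∎

### 2.4 Changing the parameters

The next lemma lets each phase keep the information gathered in earlier phases.

**Lemma 7.** Fix $V$.

(i) Replacing $\delta$ by $\delta/4$ increases $\Phi$ by at most $k\log2$.

(ii) Replacing $\omega$ by $\omega'$ increases $\Phi$ by at most $2\sum_i\log_+\frac{1+\omega_i'}{1+\omega_i}$, where $\log_+=\max\{0,\log\}$.

*Proof.* (i) Since $M\le f_V$, the integrand $e^{(M-f_V)/\delta}$ does not increase. The normalizing factor grows by $2^k$.

(ii) We may take $u\in\mathbb R^n$, since each coordinate with $\omega_i=0$ contributes a normalized Gaussian integral equal to 1. It suffices to change one weight $\omega_i$, which we call $w$.

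Fix all $u_l$ with $l\ne i$, and maximize over all $g_l$ with $l\ne i$. This gives

$$-\beta M(u)=\min_t\big[\phi(t)+\tfrac12(wt-u_i)^2\big],$$

where $\phi$ is closed, 1-strongly convex and independent of $w$.

Fix $y>\min\phi$, and put $r(t)=\sqrt{2(y-\phi(t))}$ where $\phi(t)\le y$. The set $\{u_i:-\beta M(u)\le y\}$ is an interval, and it is the union of the intervals $[wt-r(t),wt+r(t)]$. So its length is

$$\Lambda(w)=\sup_{t\ge t'}\big[w(t-t')+r(t)+r(t')\big].$$

This is nondecreasing in $w$.

Every admissible pair satisfies $w(t-t')\le\Lambda(w)$. By strong convexity it also satisfies $t-t'\le2\max r=\Lambda(0)\le\Lambda(w)$. Thus $t-t'\le2\Lambda(w)/(1+w)$, and for $w'\ge w$,

$$\Lambda(w')\le\Big(1+\frac{2(w'-w)}{1+w}\Big)\Lambda(w)\le\Big(\frac{1+w'}{1+w}\Big)^2\Lambda(w).$$

Finally, $\int e^{M/\delta}du_i=\sigma^{-2}\int e^{-y/\sigma^2}\Lambda\,dy$. Integrating over the other coordinates proves the claim. ∎

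### 2.5 Convergence

Every phase ends, because $\log Z\ge f_{\min}/\delta_j$. Let $h_j=f(x_j)-f_{\min}$, let $p_j$ be the minimizer nearest to $x_j$, and let $k_j=|\{i:\rho_{j,i}>1\}|$. Define

$$q_j=\frac{2h_j}{\alpha\theta_j^2}=\frac{h_j}{80000\,\kappa\delta_j}.$$

Quadratic growth gives $\|x_j-p_j\|^2\le q_j\theta_j^2$.

Let $J$ be the first index with $\alpha s\theta_J^2/2\le\epsilon$. Then

$$4^{J-1}<80000\,\kappa s\Delta/\epsilon,\qquad\text{and}\qquad \tau/\theta_l\le s\quad\text{for } l<J.\tag{4}$$

Put $\varphi(z)=\min\{z,4/z\}$, with $\varphi(0)=0$. For scalars $x,z\ge0$,

$$\frac z{\max\{1,x\}^2}\le\varphi(z)+2(z-x)^2.\tag{5}$$

Indeed, if $z\le2$ or $x\ge z/2$, the left side is at most $\varphi(z)$. Otherwise it is at most $z\le z^2/2\le2(z-x)^2$.

Let $b_j=\sum_i\varphi(p_{j,i}/\theta_j)$. In phase $j$ we have $\lambda_i=\rho_{j,i}^{-2}$, so (5) gives

$$\langle\lambda,p_{j-1}\rangle\le\theta_{j-1}(b_{j-1}+2q_{j-1}).$$

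Apply Lemma 6 to the last call of phase $j$ with $z=p_{j-1}$, and divide by $\alpha\theta_j^2/2$. Since $48/400<1/8$,

$$q_j\le\frac{k_j+1}{80000\,\kappa}+\frac{b_{j-1}}8+\frac{q_{j-1}}4.\tag{6}$$

**Claim.** For $0\le j\le J$, we have $k_j\le9s$ and $q_j\le s$.

The claim is clear for $j=0$. Assume it for all smaller indices.

Suppose $i\notin S^*$ and $\rho_{j,i}>1$. Then $x_{l,i}>2^d\theta_l$ for some $l<j$, where $d=j-1-l$. So either $p_{l,i}$ or $x_{l,i}-p_{l,i}$ exceeds $2^{d-1}\theta_l$. Since $\theta_l=2^d\theta_{j-1}$, the number of such $i$ for a given $l$ is at most

$$\frac{\tau}{2^{d-1}\theta_l}+\frac{q_l}{4^{d-1}}\le6s\,4^{-d}.$$

Summing over $d$ and adding $S^*$ gives $k_j\le9s$.

Next, $\varphi(z)\le\min\{2,z\}$, so (4) gives $b_{j-1}\le3s$. Now (6) gives $q_j\le s$, which proves the claim.

In particular, $h_J\le\alpha s\theta_J^2/2\le\epsilon$.

### 2.6 Counting the calls

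Let phase $j$ make $n_j$ calls. Let $\Phi_j^{\rm in}$ and $\Phi_j^{\rm out}$ be the values of $\Phi$ before its first call and after its last. Put $\Phi_0^{\rm out}=0$, the value for $\omega=0$. Every call but the last lowers $\log Z$ by at least $\log\frac54$, so

$$(n_j-1)\log\tfrac54\le\Phi_j^{\rm in}-\Phi_j^{\rm out}+h_{j-1}/\delta_j.$$

By Lemma 7,

$$\Phi_j^{\rm in}-\Phi_{j-1}^{\rm out}\le k_j\log2+4\sum_i\log_+\frac{\rho_{j,i}}{\rho_{j-1,i}}.$$

The total increase of the numbers $\log\rho_{j,i}$ equals the sum of their final values plus their total decrease. Since $\theta_0\ge1$ and $K\subseteq[0,1]^n$, we have $\rho_{J,i}\le2^J$. So the final values sum to at most $9sJ\log2$. In each phase at most $9s$ of the numbers decrease, each by at most $\log2$. The total increase is therefore at most $18sJ\log2$.

Summing over the phases and using $\Phi_J^{\rm out}\ge0$,

$$\sum_{j=1}^Jn_j=O\Big(sJ+\sum_{j=1}^J\frac{h_{j-1}}{\delta_j}\Big),\qquad\text{where}\quad \frac{h_{j-1}}{\delta_j}=320000\,\kappa q_{j-1}.\tag{7}$$

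By (4) and $\log\kappa\le\kappa$, we have $sJ=O(s\kappa+s\log(s\Delta/\epsilon))$.

*Part (b).* Since $x_0\in V$, we have $h_{j-1}\le\Delta$. Hence $h_{j-1}/\delta_j\le\min\{4^j,320000\,\kappa s\}$. By (4), these terms sum to $O(s\kappa\log(\Delta/\epsilon))$.

*Part (a).* Now $p_j$ does not depend on $j$. For every $t\ge0$, two geometric series give $\sum_j\varphi(2^jt)\le8$. In words, each coordinate of the solution is expensive only near one scale. Hence

$$\sum_{l<J}b_l\le8s+\sum_{l<J}\tau/\theta_l\le10s.$$

Summing (6) gives $\sum_{j\le J}q_j=O(s+sJ/\kappa)$. By (7), the number of calls is $O(s\kappa+sJ)$. ∎

## 3. Proof of Corollary 4

A coordinate that equals 0 or 1 at a relative interior point of $X^*$ is constant on $X^*$. So all minimizers share the same 0/1 values outside one set of at most $s$ coordinates. We find most of these values with the nearest extreme point step of Garber and Wolf [11], in its linear form.

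Put $\eta=1/(2\kappa)$ and iterate

$$v=\mathrm{LMO}\big(\nabla f(x)+\tfrac{\beta\eta}2(\mathbf 1-2x)\big),\qquad x^+=x+\eta(v-x).$$

Let $p$ be the minimizer nearest to $x$. The affine function $z\mapsto\langle\mathbf 1-2x,z\rangle+\|x\|^2$ is at least $\|z-x\|^2$ on the cube. At $z=p$ it is at most $\|p-x\|^2+s/4$. By smoothness, the choice of $v$ and quadratic growth, the gap $h=f(x)-f_{\min}$ satisfies

$$h^+\le(1-\eta)h+\frac{\beta\eta^2}2\Big(\frac{2h}\alpha+\frac s4\Big)=\Big(1-\frac1{4\kappa}\Big)h+\frac{\alpha s}{32\kappa}.$$

After $\lceil4\kappa\log(\Delta/\alpha)\rceil$ steps, $h\le\alpha+\alpha s/8$, and so $\|x-p\|^2\le2+s/4$. Rounding $x$ to $\{0,1\}^n$ therefore gets at most $s+8$ of the shared values wrong.

Apply the reflection $z_i\mapsto1-z_i$ to each coordinate that was rounded to 1. All minimizers now have at most $2s+8$ nonzero entries. Theorems 1 and 3 apply, starting from the reflection of $x_0$.

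For a 0/1 polytope, take affinely independent vertices $v_0,\dots,v_{d^*}$ of the optimal face. Each differs from $v_0$ in at most $D_*^2$ coordinates. A coordinate on which they all agree is constant and integral on the face. So at most $d^*D_*^2$ coordinates are fractional. ∎

## 4. Proof of Theorem 2

We give one family of instances for each term. The theorem follows by taking the harder family.

In both families, the oracle inspects hidden random items one at a time. The first inspection of an item is a *probe*. Conditioned on the past, each probe ends the current call with probability at least $1/2$. So an algorithm that makes $T$ calls in expectation causes at most $2T$ probes in expectation. This follows the string-guessing approach of [2].

### 4.1 The term $s\kappa$

We may assume $\kappa\ge1024$, since otherwise the second term dominates. Put $b=\lfloor s/2\rfloor$ and $m=\lfloor\kappa/2\rfloor$. Use $b$ blocks, each with $m$ pairs of coordinates $(i,j,\pm)$.

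In each block $i$, choose a uniformly random *special* pair $j_i$. Let $I$ contain both coordinates of every special pair and one uniformly random coordinate of every other pair. All choices are independent. Set

$$K=\operatorname{conv}\big(\{0\}\cup\{e_a:a\in I\}\big),\qquad x_0=0.$$

Write $d_{ij}=x_{ij+}-x_{ij-}$ and $t_i=\sum_j(x_{ij+}+x_{ij-})-1/b$. Define

$$f(x)=\frac\beta4\sum_i\Big(\sum_jd_{ij}^2+\frac{t_i^2}m\Big).$$

The Hessian is $\beta$ times an orthogonal projection, and $f(0)\le\beta$. Let $x^*\in K$ equal $1/(2b)$ on the special coordinates and 0 elsewhere. Then $f(x^*)=0$.

**Quadratic growth.** For $x\in K$, block $i$ contributes to $\|x-x^*\|^2$ exactly

$$\sum_{j\ne j_i}d_{ij}^2+\frac12d_{ij_i}^2+\frac12\Big(t_i-\sum_{j\ne j_i}|d_{ij}|\Big)^2.$$

By Cauchy–Schwarz this is at most $m\sum_jd_{ij}^2+t_i^2$. Hence $f(x)\ge\frac\beta{4m}\|x-x^*\|^2\ge\frac\alpha2\|x-x^*\|^2$, and $x^*$ is the unique minimizer.

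**What a solution reveals.** Suppose that $x\in K$ has a zero special coordinate in at least half of the blocks. Then $\|x-x^*\|^2\ge1/(8b)$, so $f(x)\ge\alpha/(8s)>\epsilon$. An $\epsilon$-solution therefore has, in more than half of the blocks, a pair with two positive entries. Such a pair is special.

**The oracle.** On input $c$, scan the coordinates with $c_a<0$ in increasing order of $c_a$, breaking ties by index. Return $e_a$ for the first $a\in I$, or 0 if there is none. The hidden items are the pairs, and a probe reveals which coordinates of a pair lie in $I$. By symmetry, a probe ends the call with probability at least $1/2$.

**Counting.** After the algorithm stops, probe in each block one pair on which the output has two positive entries, if there is one. This adds at most $b$ probes. On success, more than $b/2$ special pairs have now been probed.

Until it is found, a special pair is uniform among the unprobed pairs of its block. So it is found within the first $m/32$ probes of that block with probability at most $1/32$. By Markov's inequality, with probability at least $7/8$ this happens in fewer than $b/4$ blocks.

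Hence, with probability at least $2/3-1/8>1/2$, there are at least $(b/4)(m/32)$ probes. So $2T+b\ge bm/256$, and $T=\Omega(s\kappa)$.

### 4.2 The term $s\log(s\Delta/\epsilon)$

**A planar construction.** For $\xi\in\{\pm1\}$ and $t\in\mathbb R$, define

$$\Gamma_\xi(a,h)=\Big(\xi+\frac a{16},\ \frac12+\frac{\xi a}{16}+\frac h{256}\Big),\qquad H_t(a,h)=ta-\frac{t^2}2-h.$$

Let $E_\xi=\{(4\xi,3),(-4\xi,-5)\}$. Then $E_+\cup E_-$ is the set of corners of $Q=[-4,4]\times[-5,3]$. Direct substitution shows:

1. $\Gamma_\xi(Q)\subseteq Q$.
2. With $t'=\xi+t/16$, we have $\Gamma_\xi(t,t^2/2)=(t',t'^2/2)$ and $H_{t'}\circ\Gamma_\xi=H_t/256$.
3. $H_t\ge0$ on $E_\xi$ whenever $|t-\xi|\le1/15$.

For a string $\xi\in\{\pm1\}^L$, put $G_l=\Gamma_{\xi_1}\circ\dots\circ\Gamma_{\xi_l}$, with $G_0$ the identity. Define

$$t=\sum_{l=1}^L\xi_l16^{1-l},\qquad P_\xi=\{G_L(0,0)\}\cup\bigcup_{l=1}^LG_{l-1}(E_{\xi_l}).$$

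By facts 2 and 3, $G_L(0,0)=(t,t^2/2)$ and $H_t\ge0$ on $P_\xi$.

**The instances.** Put $b=\lfloor s/3\rfloor$. Draw independent uniform strings $\xi^1,\dots,\xi^b$, with values $t_1,\dots,t_b$. Let $K\subset(\mathbb R^3)^b$ be the convex hull of the following *generators*: the origin $x_0$, and for each $i$ and $p\in P_{\xi^i}$, the vector equal to $(1,p)$ in block $i$ and zero elsewhere.

Let $y$ equal $(1,0,1)/b$ in every block. Its projection onto $K$ is the point $x^*$ with blocks

$$x_i^*=\frac{(1,t_i,t_i^2/2)}{b(1+t_i^2/2)}.$$

Indeed, $x^*\in K$, and $x_i^*-y_i$ is a positive multiple of $(-t_i^2/2,t_i,-1)$. So $\langle x^*-y,v\rangle\ge0=\langle x^*-y,x^*\rangle$ for every generator $v$.

Distinct strings have $|t-t'|\ge16^{1-L}$. The first two entries of $bx_i^*$ are $r$ and $rt_i$, where $r\ge1/2$ and $|t_i|\le16/15$. Since

$$r|t-t'|\le|rt-r't'|+|t'||r-r'|,$$

the points $x^*$ of distinct instances are at least $16^{1-L}/(3b)$ apart.

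Map everything into $[0,1]^{3b}$ by $x\mapsto(x+5\cdot\mathbf 1)/10$, and there let $f(x)=\frac\beta2\|x-y\|^2$. The assumptions hold with $\Delta=\beta$. Sparsity is automatic because $3b\le s$. Choose

$$L=\Big\lfloor\log_{16}\frac{\sqrt{\beta/\epsilon}}{6b}\Big\rfloor.$$

Since $\epsilon\le c\beta/s^3$, we have $L=\Omega(\log(s\beta/\epsilon))$ when $c$ is small.

Distinct minimizers are now at least $3.2\sqrt{\epsilon/\beta}$ apart, while an $\epsilon$-solution lies within $\sqrt{2\epsilon/\beta}$ of the minimizer. So no point is an $\epsilon$-solution of two instances.

**The oracle.** We identify planar points of block $i$ with the corresponding vectors. Each call starts with counters $l_i=0$.

- The *known* points are the origin and, in block $i$, the sets $G_{l-1}(E_{\xi^i_l})$ for $l\le l_i$, together with $G_L(0,0)$ if $l_i=L$.
- The *candidates* are the four points $G_{l_i}(E_+\cup E_-)$ in each block with $l_i<L$.

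By fact 1, every generator is known or lies in the convex hull of the candidates.

Minimize the query over the known points and the candidates, with fixed tie-breaking. If the minimizer is known, return it. If it is a candidate of block $i$, inspect the sign $\xi^i_{l_i+1}$. Return the candidate if it lies in $G_{l_i}(E_{\xi^i_{l_i+1}})$. Otherwise increment $l_i$ and repeat.

The returned point lies in $K$ and is optimal over a superset of $K$, so this is a valid oracle. Each probe of a sign ends the call with probability $1/2$.

**Counting.** If some sign is never probed, the conditional probability of success is at most $1/2$. So all $bL$ signs are probed with probability at least $1/3$. Hence $2T\ge bL/3$, and $T=\Omega(s\log(s\Delta/\epsilon))$. ∎

## 5. Proof of Theorem 3

We use an accelerated method in the form given by Tseng [19]. As in sliding [16], its subproblems are solved with the oracle. The new step is to make each subproblem low-dimensional by merging small coordinates at random. As in the Count-Min sketch [4], merging nonnegative numbers can only overestimate.

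We use Vaidya's theorem [20] in the following form. Suppose a concave function on a ball in $\mathbb R^d$ has oscillation at most $R$. A deterministic polynomial-time method makes $O(d\log(2+dR/\eta))$ value and supergradient queries, one of which is at an $\eta$-maximizer.

**Lemma 8.** Let $P\in\mathbb R^{d\times n}$ have $O(n)$ nonzero entries, and suppose $\|Px-b\|\le G$ on $K$. Then $\langle c,x\rangle+\frac12\|Px-b\|^2$ can be minimized over $K$ to accuracy $\eta$ with $O(d\log(2+dG^2/\eta))$ oracle calls and $n\cdot\mathrm{poly}(d,\log(2+G^2/\eta))$ operations.

*Proof.* By the minimax theorem, the minimum equals the maximum over $\|u\|\le G$ of

$$\phi_K(u)=\min_{v\in K}\big[\langle c,v\rangle+\langle u,Pv-b\rangle\big]-\tfrac12\|u\|^2.$$

This function is concave and $2G$-Lipschitz on the ball. One oracle call gives its value and a supergradient.

Run Vaidya's method to accuracy $\eta/2$, and let $K'$ be the convex hull of the oracle's answers. The same run is a valid run for $\phi_{K'}$. Hence $\max\phi_{K'}\le\max\phi_K+\eta/2$, so the minimum over $K'$ is within $\eta/2$ of the minimum over $K$.

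Now solve the explicit convex quadratic program over $K'$ to accuracy $\eta/2$. Its objective has oscillation $O(G^2)$, because the values $\langle c,v\rangle$ of the answers differ by at most $2G^2$. ∎

### One epoch

An epoch starts from $w\in K$ with gap $h=f(w)-f_{\min}$. Let $p$ be the minimizer nearest to $w$. Let $S$ index the $s$ largest entries of $w$, let $T$ be its complement, and let $\bar w$ be $w$ with the entries in $T$ set to zero. Define

$$\|x\|_\circ^2=\|x\|^2+\frac1s\Big(\sum_{i\in T}x_i\Big)^2,\qquad\psi(x)=\tfrac12\|x-\bar w\|_\circ^2.$$

Since $p$ is $s$-sparse, we have $\|w-\bar w\|\le\|w-p\|$, and so

$$\psi(p)\le\|p-\bar w\|^2\le4\|w-p\|^2\le8h/\alpha.\tag{8}$$

Put $N=\lceil27\sqrt\kappa\rceil$, $B=4s(N+1)$ and $\eta=\epsilon/(8\beta)$. Assign the indices in $T$ independently and uniformly to $B$ buckets. Form $\hat\psi$ from $\psi$ by replacing $\sum_{i\in T}x_i^2$ with the sum of the squared bucket totals. For every $x\ge0$,

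$$\psi(x)\le\hat\psi(x),\qquad \mathbb E\hat\psi(x)\le\psi(x)+\frac1{2B}\Big(\sum_{i\in T}x_i\Big)^2\le\Big(1+\frac sB\Big)\psi(x).\tag{9}$$

Moreover, $\hat\psi(x)=\frac12\|Px-b\|^2$, where $P$ has $d=s+B+1$ rows and $O(n)$ nonzero entries. We may take $G=2n$.

Let $a_t=t/(4\beta)$, $A_t=t(t+1)/(8\beta)$, $\Psi_0=\psi$ and $w_0=w$. For $t=0,\dots,N$, do the following.

1. If $t\ge1$, set $y_t=(A_{t-1}w_{t-1}+a_tz_{t-1})/A_t$ and $\Psi_t=\Psi_{t-1}+a_t\ell_t$, where $\ell_t(x)=f(y_t)+\langle\nabla f(y_t),x-y_t\rangle$.
2. Draw a fresh $\hat\psi$. Use Lemma 8 to find an $\eta$-minimizer $z_t\in K$ of $\Psi_t-\psi+\hat\psi$.
3. If $t\ge1$, set $w_t=(A_{t-1}w_{t-1}+a_tz_t)/A_t$.

The epoch returns $w_N$.

### Analysis

Let $z_t^*$ minimize $\Psi_t$ over $K$. Put $e_t=\Psi_t(z_t)-\Psi_t(z_t^*)$ and $E_t=\sum_{i\le t}e_i$, with $E_{-1}=0$. We claim that for $t\ge1$ and $z\in K$,

$$\Psi_t(z)\ge A_tf(z^+)-2E_{t-1},\qquad\text{where } z^+=(A_{t-1}w_{t-1}+a_tz)/A_t.\tag{10}$$

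Strong convexity gives $\|z_{t-1}-z_{t-1}^*\|^2\le2e_{t-1}$, and hence

$$\Psi_{t-1}(z)\ge\Psi_{t-1}(z_{t-1}^*)+\tfrac12\|z-z_{t-1}^*\|^2\ge\Psi_{t-1}(z_{t-1})-2e_{t-1}+\tfrac14\|z-z_{t-1}\|^2.$$

By induction, $\Psi_{t-1}(z_{t-1})\ge A_{t-1}f(w_{t-1})-2E_{t-2}$. For $t=1$ this just says $\psi\ge0$. Using $f\ge\ell_t$, we obtain

$$\Psi_t(z)\ge A_t\ell_t(z^+)+\frac{A_t^2}{4a_t^2}\|z^+-y_t\|^2-2E_{t-1}.$$

Since $A_t/(4a_t^2)\ge\beta/2$, smoothness gives (10).

By (10), $\Psi_t(z_t^*)\ge A_tf_{\min}-2E_{t-1}$, and this also holds for $t=0$. By convexity, $\Psi_t(p)\le A_tf_{\min}+\psi(p)$. Strong convexity in $\|\cdot\|_\circ$ then gives

$$\tfrac12\|p-z_t^*\|_\circ^2\le\psi(p)+2E_{t-1}.$$

With $Y_t=\psi(p)+E_t$, it follows that $\psi(z_t^*)\le4Y_{t-1}$.

The sketch is drawn after $\Psi_t$ is fixed. Comparing $z_t$ with $z_t^*$ in the sketched objective and using (9) gives

$$\mathbb E[e_t\mid\text{past}]\le\frac sB\psi(z_t^*)+\eta\le\frac{Y_{t-1}}{N+1}+\eta.$$

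Therefore $\mathbb EY_N\le e\,(\psi(p)+(N+1)\eta)$.

Finally, (10) with $z=z_N$ gives $A_Nf(w_N)\le\Psi_N(p)+2E_N$. So $A_N(f(w_N)-f_{\min})\le2Y_N$. By (8),

$$\mathbb Ef(w_N)-f_{\min}\le\frac{128e\kappa}{N^2}h+\frac{16e\beta\eta}N\le\frac h2+\frac\epsilon4.$$

After $\lceil\log_2(2\Delta/\epsilon)\rceil$ epochs, the expected gap is at most $\epsilon$. Each epoch uses $N=O(\sqrt\kappa)$ gradients and $N+1$ applications of Lemma 8 with $d=O(s\sqrt\kappa)$. The stated bounds follow. ∎

## 6. What remains open

For non-unique minimizers, a logarithmic factor separates Theorem 1(b) from Theorem 2. The $\Omega(s\kappa)$ instances have quadratic growth but are not strongly convex, so strong convexity with an exactly sparse solution might allow a better dependence on $\kappa$. We also do not know whether one method can attain both the exact oracle count of Theorem 1(a) and the gradient count of Theorem 3.
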